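\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm, right=3cm, top=1.0in, bottom=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lam}{\lambda_{\mathbb{C},2}}
\newcommand{\dds}{\frac{d^{2}}{ds^{2}}\Big|_{s=0}}

\title{An Elementary Proof of Log-Concavity and the Brunn--Minkowski Inequality
for the Complex $\sigma_{2}$-Hessian Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Li and Ma proved that on smooth, bounded, real uniformly strictly convex domains in $\C^{n}$ the first eigenfunction of the complex $\sigma_{2}$-Hessian operator is strictly log-concave, and that the first eigenvalue satisfies a Brunn--Minkowski inequality. We derive both theorems from the maximum principle and one matrix identity, obtained by completing squares. The argument needs no hyperbolic polynomials, general constant-rank theorem, deformation of the domain, or auxiliary Dirichlet problem.
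\end{abstract}

\par\quad\textbf{Keywords:} Complex Hessian equations, Brunn--Minkowski inequality, log-concavity, two-point maximum principle

\section{Introduction}

The first Dirichlet eigenfunction of the Laplacian on a convex domain is log-concave, and the first eigenvalue satisfies a Brunn--Minkowski inequality. Both facts are due to Brascamp and Lieb \cite{BL}. Their counterparts for the real $\sigma_{2}$-Hessian operator were obtained in dimension three by Liu--Ma--Xu \cite{LMX} and Salani \cite{Sal}, and in higher dimensions by Li--Ma--Salani \cite{LMS} and Li--Ma--Qiu--Salani \cite{LMQS}.

This paper concerns the complex problem
\begin{equation}\label{eq:eigen}
\sigma_{2}(u_{i\bar{j}})=\lambda(-u)^{2},\quad
(u_{i\bar{j}})\in\Gamma_{2},\quad u<0\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Gamma_{2}$ is the cone of Hermitian matrices with $\sigma_{1}>0$ and $\sigma_{2}>0$. A bounded smooth convex domain $\Omega\subset\C^{n}=\R^{2n}$ is called real uniformly strictly convex if all principal curvatures of its boundary are positive. On such a domain \eqref{eq:eigen} is solvable for exactly one number $\lambda=\lam(\Omega)$, the first eigenvalue, and a solution $u$ is called a first eigenfunction. We give new proofs of the two main results of Chen, Li and Ma \cite{CLM}. The first is strict real log-concavity.

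\begin{theorem}\label{thm:log}
Let $n\geq2$, and let $u$ be a first eigenfunction on a bounded, smooth, real uniformly strictly convex domain $\Omega\subset\C^{n}$. Then
\[
v=-\log(-u)
\]
satisfies $D^{2}v>0$ at every point of $\Omega\subset\R^{2n}$. In particular, $v$ is strictly convex.
\end{theorem}

The second is the inequality for the eigenvalue.

\begin{theorem}[Brunn--Minkowski inequality]\label{thm:BM}
Let $n\geq2$ and $t\in[0,1]$. For bounded, smooth, real uniformly strictly convex domains $\Omega_{0},\Omega_{1}\subset\C^{n}$, the domain $\Omega_{t}=(1-t)\Omega_{0}+t\Omega_{1}$ satisfies
\begin{equation}\label{eq:BM}
\lam(\Omega_{t})^{-1/4}\geq(1-t)\lam(\Omega_{0})^{-1/4}+t\lam(\Omega_{1})^{-1/4}.
\end{equation}
\end{theorem}

The proof in \cite{CLM} starts from an inverse-convexity theorem for positive definite matrices, which comes from G{\aa}rding's theory of hyperbolic polynomials. Theorem \ref{thm:log} is then obtained from the Bian--Guan constant-rank theorem \cite{BG1,BG2} by deforming a ball into $\Omega$. This requires an analysis of the radial solution and the continuous dependence of $u$ on the domain. Theorem \ref{thm:BM} is deduced from Theorem \ref{thm:log} through an infimal convolution, an auxiliary Dirichlet problem and the Rayleigh quotient. The later treatment of the real case in \cite{LMQS} uses a convex envelope, and it also rests on hyperbolic polynomials and the Bian--Guan theorem.

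From \cite{LMS,CLM} we keep the idea of dividing the equation for $v$ by the trace of the Hessian in the directions orthogonal to the gradient. The new step is Lemma \ref{lem:squares}. It expresses the resulting operator $J$ as
\begin{equation}\label{eq:intro}
J(A)=\min_{\omega}\Big(\sum_{m}A[L_{m}(\omega)]+\ell(\omega)\Big),
\end{equation}
where $A[\,\cdot\,]$ is the Hermitian form of $A$ and $L_{m},\ell$ are explicit real-affine maps. The formula does not require $A$ to be positive definite, so it can be used before anything is known about the convexity of $v$. It also lists the directions in which to apply the second derivative test. Applying that test to a two-point function gives the convexity of $v$ and, independently, Theorem \ref{thm:BM}. Applying it to the least eigenvalue of $D^{2}v$ gives $D^{2}v>0$. The only result on nonlinear equations that we quote is the one that defines $u$ and $\lam$, Theorem \ref{thm:spectral}.

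The methods that we combine with \eqref{eq:intro} are known. The two-point function is Korevaar's \cite{Kor}. Crasta--Fragal\`a \cite{CF} and Bryan--Clutterbuck--Rankin \cite{BCR} proved Brunn--Minkowski inequalities for other eigenvalues without first establishing log-concavity. Viscosity inequalities for the least eigenvalue were used in rank theorems by Bryan--Ivaki--Scheuer \cite{BIS} and Ogden--Yuan \cite{OY}. Finally, proving matrix inequalities by minimizing quadratic forms is familiar from the theory of parallel sums \cite{AD,AMT}; compare also Alvarez--Lasry--Lions \cite{ALL}.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $Dw$ and $D^{2}w$ are the real gradient and real Hessian of a real function $w$. Subscripts $i,\bar{j}$ denote $\partial/\partial z_{i}$ and $\partial/\partial\bar{z}_{j}$, and $\partial w$ is the column vector with entries $\partial w/\partial z_{i}$.
\item $e_{1},\ldots,e_{n}$ is the standard basis of $\C^{n}$, and $\C^{n-1}$ is the span of $e_{1},\ldots,e_{n-1}$.
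\item For a Hermitian matrix $A=(a_{ij})$ and $\xi\in\C^{n}$,
\[
A[\xi]=\sum_{i,j}a_{ij}\xi_{i}\bar{\xi}_{j},\qquad
\tau(A)=\sum_{j<n}a_{jj},\qquad
T(A)=\sigma_{1}(A)I-A.
\]
\end{itemize}

\section{Preliminaries}

\subsection{Levi forms and the logarithmic transform}

The Levi form of a real $C^{2}$ function $f$ at $z$ in the direction $\xi$ is
\[
(f_{i\bar{j}}(z))[\xi]=\tfrac14\Delta_{\zeta}f(z+\zeta\xi)\big|_{\zeta=0},\qquad\zeta\in\C.
\]
It is therefore nonnegative at a local minimum of $f$, in any number of complex variables.

For a real $C^{2}$ function $w$, put
\[
N(w)=(w_{i\bar{j}})-\partial w\,(\partial w)^{*}.
\]
If $f<0$, direct differentiation gives
\begin{equation}\label{eq:log}
N\bigl(-\log(-f)\bigr)=\frac{(f_{i\bar{j}})}{-f}.
\end{equation}
Thus, if $u$ solves \eqref{eq:eigen}, the function $v=-\log(-u)$ tends to $+\infty$ at $\partial\Omega$ and satisfies
\begin{equation}\label{eq:transformed}
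\sigma_{2}(N(v))=\lambda,\qquad N(v)\in\Gamma_{2}.
\end{equation}
A unitary change of coordinates preserves the eigenvalues of $N(w)$. At any one point we may therefore assume that $\partial w\in\C e_{n}$.

\subsection{Admissibility}

For Hermitian $M$ and $E$, the formula $2\sigma_{2}(M)=(\tr M)^{2}-\tr(M^{2})$ gives
\begin{equation}\label{eq:expand}
\sigma_{2}(M+E)=\sigma_{2}(M)+\tr(T(M)E)+\sigma_{2}(E).
\end{equation}
It also shows that every eigenvalue of a matrix $M\in\Gamma_{2}$ is less than $\tr M$. Hence
\begin{equation}\label{eq:positive}
T(M)>0\quad\text{and}\quad\tau(M)=T(M)[e_{n}]>0\qquad\text{for }M\in\Gamma_{2}.
\end{equation}

\subsection{The first eigenvalue}

As in \cite{CLM}, we take the following result from Chu--Liu--McCleerey \cite{ChLM}; see also Badiane--Zeriahi \cite{BZ}. It is proved in \cite{ChLM} for strongly $2$-pseudoconvex domains, which include the domains considered here.

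\begin{theorem}\label{thm:spectral}
Let $\Omega\subset\C^{n}$ be bounded, smooth and real uniformly strictly convex. There is exactly one $\lambda=\lam(\Omega)>0$ for which \eqref{eq:eigen} has a solution $u\in C^{\infty}(\Omega)\cap C^{1,1}(\overline{\Omega})$, and $u$ is unique up to a positive factor.
\end{theorem}

The same paper identifies $\lam(\Omega)$ with the infimum of the Rayleigh quotient, which we shall not need. The eigenvalue is invariant under translations, and replacing $u(z)$ by $u(z/R)$ shows that
\begin{equation}\label{eq:scaling}
\lam(R\Omega)=R^{-4}\lam(\Omega),\qquad R>0.
\end{equation}

\section{A minimum formula for the transformed operator}

Fix $\lambda>0$ and $q\in\C e_{n}$, where $q=0$ is allowed. Then $\tau(A-qq^{*})=\tau(A)$. For Hermitian matrices $A$ with $\tau(A)>0$, define
\[
J(A)=\frac{\sigma_{2}(A-qq^{*})-\lambda}{\tau(A)}.
\]
By \eqref{eq:positive}, $J(A)$ is defined whenever $A-qq^{*}\in\Gamma_{2}$.

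Let $c_{k}=\frac12$ for $k<n$, and $c_{n}=1$. On the real vector space $X=(\C^{n-1})^{n}\times\R$, with elements $\omega=(\omega^{1},\ldots,\omega^{n},r)$, we use the norm
\[
\|\omega\|^{2}=\sum_{k=1}^{n}c_{k}|\omega^{k}|^{2}+\lambda r^{2}.
\]
Let $L_{m}:X\to\C^{n}$ run through the finite list of real-affine maps
\[
\sqrt{c_{k}}\,(e_{k}+\omega^{k}),\qquad
\sqrt{c_{k}}\,\bigl(\overline{\omega^{k}_{i}}\,e_{j}-\overline{\omega^{k}_{j}}\,e_{i}\bigr)\quad(i<j<n),\qquad
\sqrt{\lambda}\,re_{j}\quad(j<n),
\]
where $1\leq k\leq n$, and let $\ell(\omega)=-2\lambda r-|q|^{2}$.

\begin{lemma}[Completing squares]\label{lem:squares}
Let $A$ be Hermitian with $\tau(A)>0$, and let $\omega(A)\in X$ be the point with coordinates $\omega^{k}_{j}=-a_{kj}/\tau(A)$ and $r=1/\tau(A)$. Then, for every $\omega\in X$,
\begin{equation}\label{eq:key}
Q(A,\omega):=\sum_{m}A[L_{m}(\omega)]+\ell(\omega)=J(A)+\tau(A)\,\|\omega-\omega(A)\|^{2}.
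\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau(A)$. For $\xi\in\C^{n-1}$ we have the Lagrange-type identity
\[
\sum_{i<j<n}A[\bar{\xi}_{i}e_{j}-\bar{\xi}_{j}e_{i}]
=\sum_{i,j<n}\bigl(a_{ii}|\xi_{j}|^{2}-a_{ij}\xi_{i}\bar{\xi}_{j}\bigr)
=\tau|\xi|^{2}-A[\xi].
\]
When $A[e_{k}+\xi]$ is added, the term $A[\xi]$ cancels:
\begin{align*}
A[e_{k}+\xi]+\sum_{i<j<n}A[\bar{\xi}_{i}e_{j}-\bar{\xi}_{j}e_{i}]
&=a_{kk}+2\operatorname{Re}\sum_{j<n}a_{kj}\bar{\xi}_{j}+\tau|\xi|^{2}\\
&=a_{kk}-\frac{1}{\tau}\sum_{j<n}|a_{kj}|^{2}+\tau\sum_{j<n}\Big|\xi_{j}+\frac{a_{kj}}{\tau}\Big|^{2}.
\end{align*}
Take $\xi=\omega^{k}$, multiply by $c_{k}$, sum over $k$, and add
\[
\sum_{j<n}A[\sqrt{\lambda}\,re_{j}]+\ell(\omega)
=-|q|^{2}-\frac{\lambda}{\tau}+\lambda\tau\Big(r-\frac{1}{\tau}\Big)^{2}.
\]
The completed squares add up to $\tau\|\omega-\omega(A)\|^{2}$. The remaining terms add up to $J(A)$, because summing the principal $2\times2$ minors gives
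\[
\sigma_{2}(A-qq^{*})
=(a_{nn}-|q|^{2})\tau-\sum_{j<n}|a_{nj}|^{2}
+\frac12\sum_{k<n}\Big(a_{kk}\tau-\sum_{j<n}|a_{kj}|^{2}\Big).\qedhere
\]
\end{proof}

\section{Two maximum principles for the transformed equation}

\subsection{A two-point maximum principle}

\begin{proposition}\label{prop:two-point}
Let $0<t<1$, and let $f,g,w$ be real $C^{2}$ functions near $x_{0}$, $y_{0}$ and $z_{0}=(1-t)x_{0}+ty_{0}$, respectively. Suppose that
\[
Z(x,y)=(1-t)f(x)+tg(y)-w((1-t)x+ty)
\]
has a local minimum at $(x_{0},y_{0})$. If $N_{0}=N(f)(x_{0})$, $N_{1}=N(g)(y_{0})$ and $N=N(w)(z_{0})$ belong to $\Gamma_{2}$, then
\[
\sigma_{2}(N)\leq\max\{\sigma_{2}(N_{0}),\sigma_{2}(N_{1})\}.
\]
\end{proposition}

\begin{proof}
Since $DZ(x_{0},y_{0})=0$, we have $\partial f(x_{0})=\partial g(y_{0})=\partial w(z_{0})=:q$. We may assume that $q\in\C e_{n}$. Let $A_{0},A_{1},A$ be the complex Hessians of $f,g,w$ at the three points. The Levi form of $Z$ at $(x_{0},y_{0})$ is nonnegative, that is,
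\begin{equation}\label{eq:levi}
A[(1-t)\xi+t\eta]\leq(1-t)A_{0}[\xi]+tA_{1}[\eta]\qquad\text{for all }\xi,\eta\in\C^{n}.
\end{equation}
Use Lemma \ref{lem:squares} with $\lambda=\max\{\sigma_{2}(N_{0}),\sigma_{2}(N_{1})\}$, and put $\omega_{0}=\omega(A_{0})$, $\omega_{1}=\omega(A_{1})$. Since $L_{m}$ and $\ell$ are real-affine, \eqref{eq:levi} with $\xi=L_{m}(\omega_{0})$ and $\eta=L_{m}(\omega_{1})$ gives
\begin{align*}
J(A)\leq Q\bigl(A,(1-t)\omega_{0}+t\omega_{1}\bigr)
&\leq(1-t)Q(A_{0},\omega_{0})+tQ(A_{1},\omega_{1})\\
&=(1-t)J(A_{0})+tJ(A_{1})\leq0.
\end{align*}
Hence $\sigma_{2}(N)\leq\lambda$.
\end{proof}

\subsection{A strong maximum principle for the least eigenvalue}

In this subsection $v$ is a smooth solution of \eqref{eq:transformed} on a connected open set $U\subset\C^{n}$, with $D^{2}v\geq0$. The least eigenvalue of $D^{2}v$ is a continuous function $\mu\geq0$. By \eqref{eq:positive}, the linear operator
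\[
\mathcal{L}\varphi=\tr\bigl(T(N(v))\,(\varphi_{i\bar{j}})\bigr)
\]
is locally uniformly elliptic.

\begin{lemma}\label{lem:mu}
For each compact set $K\subset U$ there is a constant $C_{K}>0$ with the following property. If $\varphi$ is $C^{2}$ and $\mu-\varphi$ has a local minimum in $U$ at a point $z_{0}\in K$, then
\[
\mathcal{L}\varphi\leq C_{K}(\mu+|D\varphi|)\qquad\text{at }z_{0}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi(z_{0})=\mu(z_{0})$ and $q=\partial v(z_{0})\in\C e_{n}$. Put $\delta=\mu(z_{0})+|D\varphi(z_{0})|$ and $B=(\varphi_{i\bar{j}}(z_{0}))$. Constants $C$ will depend only on $n$, $\lambda$, the size of the derivatives of $v$ up to order four on $K$, and a positive lower bound for $T(N(v))$ on $K$. These quantities are unaffected by the unitary change of coordinates.

Let $\xi\in\R^{2n}=\C^{n}$ be a unit eigenvector of $D^{2}v(z_{0})$ for $\mu(z_{0})$. For small real $s$, denote by $A(s)$, $q(s)$, $N(s)$ the values of $(v_{i\bar{j}})$, $\partial v$, $N(v)$ at $z_{0}+s\xi$. By \eqref{eq:positive}, $C^{-1}\leq\tau(A(0))\leq C$. The function
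\[
G(z,\eta)=\dds v(z+s\eta)-\varphi(z)|\eta|^{2}
\]
is nonnegative near $(z_{0},\xi)$ and vanishes at that point. We use its first and second derivatives there to bound the second derivative of $J(A(s))$ from above and from below.

\emph{Upper bound.} The choice of $\xi$ and the condition $D_{z}G(z_{0},\xi)=0$ give
\[
\frac{d}{ds}\Big|_{s=0}Dv(z_{0}+s\xi)=\mu(z_{0})\xi,\qquad
\dds Dv(z_{0}+s\xi)=D\varphi(z_{0}).
\]
Since also $\mu(z_{0})\leq C$, the matrix $E(s)=q(s)q(s)^{*}-qq^{*}$ satisfies $E(0)=0$ and $|E'(0)|+|E''(0)|\leq C\delta$. Now $A(s)-qq^{*}=N(s)+E(s)$ and $\sigma_{2}(N(s))=\lambda$, so \eqref{eq:expand} yields
\begin{equation}\label{eq:upper}
\dds J(A(s))=\dds\frac{\tr\bigl(T(N(s))E(s)\bigr)+\sigma_{2}(E(s))}{\tau(A(s))}\leq C\delta.
\end{equation}

\emph{Lower bound.} The Levi form of $(z,\eta)\mapsto v(z+s\eta)$ at $(z_{0},\xi)$ in a direction $(a,b)\in\C^{n}\times\C^{n}$ is $A(s)[a+sb]$. Since the Levi form of $G$ is nonnegative there,
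\begin{equation}\label{eq:levi2}
\begin{split}
\dds A(s)[a+sb]
&\geq B[a]+2\operatorname{Re}\sum_{i,j}\varphi_{i}(z_{0})a_{i}\,\xi_{j}\bar{b}_{j}+\mu(z_{0})|b|^{2}\\
&\geq B[a]-\delta|a||b|.
\end{split}
\end{equation}
Let $\hat{\omega}(s)$ be the first-order Taylor polynomial of $\omega(A(s))$ at $s=0$. Then $\ell(\hat{\omega}(s))$ is affine in $s$, and $L_{m}(\hat{\omega}(s))=a^{m}+sb^{m}$ for vectors $a^{m},b^{m}\in\C^{n}$ of length at most $C$. By \eqref{eq:key}, $J(A(s))=Q(A(s),\hat{\omega}(s))+O(s^{4})$. Thus \eqref{eq:levi2} gives
\begin{equation}\label{eq:lower}
\dds J(A(s))=\sum_{m}\dds A(s)[a^{m}+sb^{m}]\geq\sum_{m}B[a^{m}]-C\delta.
\end{equation}

To identify the last sum, take $A=A(0)+\varepsilon B$ and $\omega=\omega(A(0))$ in \eqref{eq:key}, and differentiate at $\varepsilon=0$. The squared norm is $O(\varepsilon^{2})$ and $J(A(0))=0$, so
\[
\sum_{m}B[a^{m}]=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}J(A(0)+\varepsilon B)=\frac{\mathcal{L}\varphi(z_{0})}{\tau(A(0))}.
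\]
The lemma now follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\begin{proposition}\label{prop:rank}
If $\mu>0$ at one point of $U$, then $\mu>0$ throughout $U$.
\end{proposition}

\begin{proof}
This is Hopf's barrier argument. Take any point where $\mu>0$ as the origin, and let $K=\{|z|\leq R\}$ be any closed ball about it contained in $U$. Choose $0<\rho<R$ with $\mu>0$ on $\{|z|\leq\rho\}$, and set $\psi=e^{-\beta|z|^{2}}-e^{-\beta R^{2}}$. On the shell $S=\{\rho\leq|z|\leq R\}$ we have
\[
\mathcal{L}\psi\geq(c\beta^{2}-C\beta)e^{-\beta|z|^{2}},\qquad
\psi+|D\psi|\leq(1+2\beta R)e^{-\beta|z|^{2}},
\]
with $c,C>0$ independent of $\beta>0$. Fix $\beta$ so large that $\mathcal{L}\psi>C_{K}(\psi+|D\psi|)$ on $S$, and then $\varepsilon>0$ so small that $\mu\geq\varepsilon\psi$ on $\partial S$. At a negative minimum of $\mu-\varepsilon\psi$ over $S$, Lemma \ref{lem:mu} would give $\mathcal{L}\psi\leq C_{K}(\psi+|D\psi|)$, which is false. Hence $\mu\geq\varepsilon\psi$ on $S$, and $\mu>0$ on $\{|z|<R\}$.

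Thus the open set $\{\mu>0\}$ contains, with each of its points, the largest open ball in $U$ about that point. It is therefore closed in $U$, and so equals $U$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}

Let $u$ and $v$ be as in Theorem \ref{thm:log}, let $\lambda=\lam(\Omega)$, and set
\[
Z(x,y)=\frac{v(x)+v(y)}{2}-v\Big(\frac{x+y}{2}\Big),\qquad x,y\in\Omega.
\]

\subsection{Boundary behavior}

\begin{lemma}\label{lem:boundary}
If $(x,y)$ tends to a point $(x_{*},y_{*})\in\partial(\Omega\times\Omega)$, then $\liminf Z(x,y)\geq0$.
\end{lemma}

\begin{proof}
If $x_{*}\neq y_{*}$, their midpoint lies in $\Omega$ by strict convexity. Since $v$ is bounded below and tends to $+\infty$ at $\partial\Omega$, we get $Z\to+\infty$.

Suppose that $x_{*}=y_{*}\in\partial\Omega$. Since $\Delta u=4\sigma_{1}(u_{i\bar{j}})>0$, the exterior normal derivative $\kappa$ of $u$ at $x_{*}$ is positive by Hopf's lemma. Let $d$ be the distance to $\partial\Omega$. As $u\in C^{1}(\overline{\Omega})$, the mean value theorem on the segment from $z$ to a nearest boundary point shows that $-u(z)/d(z)\to\kappa$ as $z\to x_{*}$. Therefore
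\[
Z(x,y)=\log\frac{d\bigl(\frac{x+y}{2}\bigr)}{\sqrt{d(x)d(y)}}+o(1).
\]
On $\Omega$, the function $d$ is the infimum of the distances to the supporting hyperplanes, so it is concave. Hence $d(\frac{x+y}{2})\geq\frac12(d(x)+d(y))\geq\sqrt{d(x)d(y)}$.
\end{proof}

\subsection{Convexity and strict convexity}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Suppose that $Z$ takes a negative value $-2\gamma$. By Lemma \ref{lem:boundary}, $K=\{Z\leq-\gamma\}$ is a compact subset of $\Omega\times\Omega$. For $\varepsilon>0$ define
\[
w=-\log(-u-\varepsilon)\quad\text{on }\{u<-\varepsilon\},\qquad
Z_{\varepsilon}(x,y)=\frac{v(x)+v(y)}{2}-w\Big(\frac{x+y}{2}\Big).
\]
For small $\varepsilon$, the function $Z_{\varepsilon}$ is defined near $K$, and $|Z_{\varepsilon}-Z|<\gamma/2$ on $K$. At a point where $Z_{\varepsilon}$ attains its minimum over $K$ we then have $Z_{\varepsilon}<-3\gamma/2$, and so $Z<-\gamma$. This point is interior to $K$, and is thus a local minimum point of $Z_{\varepsilon}$. However, \eqref{eq:log} with $f=u+\varepsilon$ gives
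\[
N(w)\in\Gamma_{2},\qquad\sigma_{2}(N(w))=\frac{\lambda u^{2}}{(u+\varepsilon)^{2}}>\lambda,
\]
whereas $\sigma_{2}(N(v))\equiv\lambda$. This contradicts Proposition \ref{prop:two-point}. Hence $Z\geq0$, and so $D^{2}v\geq0$.

It remains to find one point of full rank, which is done by the usual contact with a paraboloid (as, for instance, in \cite{WZ}). The function $v-|z|^{2}$ tends to $+\infty$ at $\partial\Omega$, so it has an interior minimum, where $D^{2}v\geq2I$. By Proposition \ref{prop:rank}, $D^{2}v>0$ everywhere in $\Omega$.
\end{proof}

\section{The Brunn--Minkowski inequality}

\subsection{Comparison of eigenvalues}

The following statement uses neither Theorem \ref{thm:log} nor any convexity of the domains.

\begin{lemma}\label{lem:comparison}
Let $U_{0},U_{1},U\subset\C^{n}$ be bounded domains on which \eqref{eq:eigen} has $C^{2}$ solutions, continuous up to the boundary, with eigenvalues $\lambda_{0},\lambda_{1},\lambda$. If $0<\theta<1$ and
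\[
(1-\theta)\overline{U_{0}}+\theta\overline{U_{1}}\subset U,
\]
then $\lambda\leq\max\{\lambda_{0},\lambda_{1}\}$.
\end{lemma}

\begin{proof}
Let $f,g,w$ be the logarithmic transforms of the three solutions, and consider
\[
(1-\theta)f(x)+\theta g(y)-w((1-\theta)x+\theta y),\qquad(x,y)\in U_{0}\times U_{1}.
\]
The last term is bounded, because its argument stays in a compact subset of $U$. The sum of the first two terms tends to $+\infty$ at $\partial(U_{0}\times U_{1})$. So there is an interior minimum, and Proposition \ref{prop:two-point} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BM}}

\begin{proof}
We may assume that $0<t<1$ and, after translations, that $0\in\Omega_{0}\cap\Omega_{1}$. Support functions add under Minkowski addition, so $\Omega_{t}$ is again smooth and real uniformly strictly convex \cite[Section 2.5]{Sch}. Put
\[
\alpha_{i}=\lam(\Omega_{i})^{-1/4},\qquad
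\alpha=(1-t)\alpha_{0}+t\alpha_{1},\qquad
\theta=\frac{t\alpha_{1}}{\alpha},\qquad
U_{i}=\alpha_{i}^{-1}\Omega_{i}.
\]
By \eqref{eq:scaling}, $\lam(U_{0})=\lam(U_{1})=1$. Since $\Omega_{t}$ is an open convex set containing $0$, for every $R>1$ we have
\[
(1-\theta)\overline{U_{0}}+\theta\overline{U_{1}}=\alpha^{-1}\overline{\Omega_{t}}\subset R\alpha^{-1}\Omega_{t}.
\]
Lemma \ref{lem:comparison} and \eqref{eq:scaling} give $R^{-4}\alpha^{4}\lam(\Omega_{t})\leq1$. Letting $R\downarrow1$, we obtain $\lam(\Omega_{t})^{-1/4}\geq\alpha$, which is \eqref{eq:BM}.
\end{proof}

\small
\begin{thebibliography}{LMQS26}

\bibitem[ALL97]{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem[AD69]{AD} W. N. Anderson and R. J. Duffin, Series and parallel addition of matrices, \emph{J. Math. Anal. Appl.} 26 (1969), 576--594.

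\bibitem[AMT84]{AMT} W. N. Anderson, T. D. Morley and G. E. Trapp, Symmetric function means of positive operators, \emph{Linear Algebra Appl.} 60 (1984), 129--143.

\bibitem[BZ23]{BZ} P. Badiane and A. Zeriahi, A variational approach to the eigenvalue problem for complex Hessian operators, arXiv:2306.04437.

\bibitem[BG09]{BG1} B. Bian and P. Guan, A microscopic convexity principle for nonlinear partial differential equations, \emph{Invent. Math.} 177 (2009), 307--335.

\bibitem[BG10]{BG2} B. Bian and P. Guan, A structural condition for microscopic convexity principle, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 789--807.

\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

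\bibitem[BCR26]{BCR} P. Bryan, J. Clutterbuck and C. Rankin, Convexity inequalities for eigenvalues and log-concavity of eigenfunctions, arXiv:2605.01334.

\bibitem[BIS20]{BIS} P. Bryan, M. N. Ivaki and J. Scheuer, Constant rank theorems for curvature problems via a viscosity approach, arXiv:2012.03867.

\bibitem[CLMa26]{CLM} C. Chen, J. Li and X.-N. Ma, Brunn--Minkowski inequality for the first complex $\sigma_{2}$-Hessian eigenvalue, arXiv:2606.25678.

\bibitem[CLMc26]{ChLM} J. Chu, Y. Liu and N. McCleerey, The eigenvalue problem for the complex Hessian operator on $m$-pseudoconvex manifolds, \emph{J. Funct. Anal.} 290 (2026).

\bibitem[CF20]{CF} G. Crasta and I. Fragal\`a, The Brunn--Minkowski inequality for the principal eigenvalue of fully nonlinear homogeneous elliptic operators, \emph{Adv. Math.} 359 (2020), 106855.

\bibitem[Kor83]{Kor} N. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.

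\bibitem[LMQS26]{LMQS} J. Li, X.-N. Ma, G. Qiu and P. Salani, A Brunn--Minkowski inequality and convexity for the 2-Hessian eigenvalue in convex domains, arXiv:2609.09175.

\bibitem[LMS26]{LMS} J. Li, X.-N. Ma and P. Salani, A Brunn--Minkowski inequality for the Hessian eigenvalue in convex domain, arXiv:2606.22847.

\bibitem[LMX10]{LMX} P. Liu, X.-N. Ma and L. Xu, A Brunn--Minkowski inequality for the Hessian eigenvalue in three-dimensional convex domain, \emph{Adv. Math.} 225 (2010), 1616--1633.

\bibitem[OY24]{OY} W. J. Ogden and Y. Yuan, A constant rank theorem for special Lagrangian equations, arXiv:2405.18603.

\bibitem[Sal12]{Sal} P. Salani, Convexity of solutions and Brunn--Minkowski inequalities for Hessian equations in $\R^{3}$, \emph{Adv. Math.} 229 (2012), 1924--1948.

\bibitem[Sch14]{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

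\bibitem[WZ26]{WZ} W. Wu and Q. Zhou, Interior regularity for the $\sigma_{k}$-Loewner--Nirenberg problem on convex domains, arXiv:2612.03766.

\end{thebibliography}

\end{document}
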